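\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.54cm]{geometry}
\usepackage{sectsty}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\sectionfont{\centering}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\nd}{\overline{d}}

\title{A Short Proof of an Ore-type Theorem for\\
Oriented Discrepancy of Hamilton Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The oriented discrepancy of a Hamilton cycle measures how far its edges favor
one direction of traversal. Let $G$ be an oriented graph on $n$ vertices, and
let $\sigma_2(G)$ be the least degree sum of two non-adjacent vertices. Using
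regularity and absorption, Chang, Cheng, Wang, Wei and Yan proved that if
$\sigma_2(G)\ge n$, then some Hamilton cycle of $G$ has at least
$\sigma_2(G)/2-o(n)$ edges in the same direction. We give a short elementary
proof, whose only outside ingredients are the classical theorems of Ore and
R\'edei. It works for every $n\ge3$ and gives the stronger bound
$\sigma_2(G)/2-\sqrt n-4$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Discrepancy problems for graphs, which go back to Erd\H{o}s \cite{Erdos}, ask
for a copy of a given graph that is far from balanced in a given $2$-edge-coloring.
Spanning trees were studied by Erd\H{o}s, F\"uredi, Loebl and S\'os \cite{EFLS},
and Hamilton cycles in dense graphs by Balogh, Csaba, Jing and Pluh\'ar \cite{BCJP}.

Gishboliner, Krivelevich and Michaeli \cite{GKM} proposed a version for
\emph{oriented graphs}, that is, orientations of simple graphs. Here degrees,
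paths and cycles are those of the underlying graph. When a path or cycle $F$ is
traversed, an edge is \emph{forward} if it points in the direction of traversal
and \emph{backward} otherwise. Write $\sigma^+(F)$ and $\sigma^-(F)$ for the
numbers of forward and backward edges, and $\sigma_{\max}(F)$ for the larger of
the two. The following strengthening of Dirac's theorem was conjectured in
\cite{GKM} and proved by Freschi and Lo.

\begin{theorem}[\cite{FL}]\label{thm:FL}
Every oriented graph $G$ on $n\ge3$ vertices with minimum degree
$\delta(G)\ge n/2$ has a Hamilton cycle $C$ with $\sigma_{\max}(C)\ge\delta(G)$.
\end{theorem}

Freschi and Lo also asked for a version with a condition on degree sums. Let
$\sigma_2(G)$ be the minimum of $d(x)+d(y)$ over distinct non-adjacent vertices
$x,y$, with the convention $\sigma_2(G)=2(n-1)$ for a tournament on $n$ vertices.
Ai et al.\ proposed the following answer and showed that it would be sharp.

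\begin{conjecture}[\cite{Ai}]\label{conj}
Every oriented graph $G$ on $n\ge3$ vertices with $\sigma_2(G)\ge n$ has a
Hamilton cycle $C$ with $\sigma_{\max}(C)\ge\sigma_2(G)/2$.
\end{conjecture}

Chang, Cheng, Wang, Wei and Yan established the conjecture asymptotically.

\begin{theorem}[\cite{CCWWY}]\label{thm:source}
For each $\gamma>0$ there is an $n_0$ such that every oriented graph $G$ on
$n\ge n_0$ vertices with $\sigma_2(G)\ge n$ has a Hamilton cycle $C$ with
$\sigma_{\max}(C)\ge\max\{n/2,\ \sigma_2(G)/2-\gamma n\}$.
\end{theorem}

Their proof combines the Regularity Lemma and its directed version, the Blow-up
Lemma, an Ore-type Hajnal--Szemer\'edi theorem, a reservoir and two-step
absorption. We prove the following stronger statement without any of these
tools, and without Theorem~\ref{thm:FL}.

\begin{theorem}\label{thm:main}
Every oriented graph $G$ on $n\ge3$ vertices with $\sigma_2(G)\ge n$ has a
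Hamilton cycle $C$ with
\[
\sigma_{\max}(C)\ge\max\left\{\frac n2,\ \frac{\sigma_2(G)}2-\sqrt n-4\right\}.
\]
\end{theorem}

Since $\sqrt n+4\le2\sqrt n\le\gamma n$ for $n\ge\max\{16,4/\gamma^2\}$,
Theorem~\ref{thm:source} follows at once.

\smallskip
\noindent\textbf{Organization:}
Section~\ref{sec:prep} fixes notation and describes the argument and its sources.
Section~\ref{sec:tools} records the standard facts we need, and
Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. In
Section~\ref{sec:remarks} we note that the error term becomes a constant if one
is willing to quote Theorem~\ref{thm:FL}.

\section{Preliminaries and proof overview}\label{sec:prep}

\subsection{Notation}

We write $|F|$ for the number of vertices of a graph $F$, and $G\setminus X$ for
the oriented graph obtained from $G$ by deleting the vertex set $X$. The number
of non-neighbors of a vertex $v$ in $G$ is
\[
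\nd(v):=|G|-1-d(v).
\]
This number cannot increase when we pass to an induced subgraph.

Every path and cycle comes with a direction of traversal, which we are free to
reverse. Thus $\sigma^+(C)+\sigma^-(C)=|C|$ for a cycle $C$. An
\emph{$(x,y)$-path} is traversed from $x$ to $y$; it may be a single vertex, in
which case $x=y$. A path is \emph{directed} if it has no backward edge. A
\emph{segment} of a cycle is a subpath, traversed in the same direction as the cycle.

\subsection{Proof Strategy}

Put $h=n-1-\sigma_2(G)/2$, so that two non-adjacent vertices have at most $2h$
non-neighbors in total. We seek a Hamilton cycle with at most about $h+\sqrt n$
backward edges, and find it in three steps.

\smallskip
\textbf{$\bullet$ Step 1: Exchange.}
Suppose that a cycle misses only a vertex $w$ with $\nd(w)\le h$ and has too many
backward edges. By averaging, $w$ can replace a short segment so that the number
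of backward edges drops by at least the number of vertices removed.

\smallskip
\textbf{$\bullet$ Step 2: Minimum degree.}
This saving pays for inserting the removed segment elsewhere. Induction then
settles the case in which every vertex has at most $h$ non-neighbors.

\smallskip
\textbf{$\bullet$ Step 3: Reduction.}
The vertices with more than $h$ non-neighbors span a tournament. We set them
aside on a single path with at most two backward edges, and insert this path at
the end. If there are too many of them, we set aside only so many that the rest
of the graph is small enough for Ore's theorem to give the required bound.

\smallskip
The scheme of Step~2 is due to Freschi and Lo \cite{FL}. They also use induction,
choose an optimal cycle missing one vertex, and exchange and reinsert a segment.
We replace their analysis of orientation patterns by the single count
\eqref{eq:sum}, and we avoid their lemma on inserting long paths by exchanging
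only short segments. The observation behind \eqref{eq:sum} was used by Ai et al.\
\cite[Section~2]{Ai} to insert vertices that are adjacent to all of a path. That
the vertices of low degree form a clique is a standard fact, also used in
\cite{CCWWY}.

\section{Useful lemmas and tools}\label{sec:tools}

We quote two classical theorems.

\begin{lemma}[Ore \cite{Ore}]\label{lem:ore}
A graph on $m\ge3$ vertices is Hamiltonian if $d(x)+d(y)\ge m$ for all distinct
non-adjacent vertices $x,y$.
\end{lemma}

\begin{lemma}[R\'edei \cite{Redei}]\label{lem:redei}
The vertices of any tournament can be arranged in a directed path.
\end{lemma}

Ore's theorem will be applied in the following form.

\begin{lemma}\label{lem:half}
Let $G$ be an oriented graph on $m\ge\max\{3,2h+2\}$ vertices in which
$\nd(x)+\nd(y)\le2h$ for all distinct non-adjacent $x,y$. Then $G$ has a Hamilton
cycle $C$ with $\sigma^-(C)\le\lfloor m/2\rfloor$.
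\end{lemma}

\begin{proof}
Non-adjacent vertices have degree sum at least $2(m-1)-2h\ge m$. Take a Hamilton
cycle from Lemma~\ref{lem:ore} and traverse it in the better direction.
\end{proof}

We also need the usual way of inserting a path into a cycle.

\begin{lemma}\label{lem:insert}
Let $C$ be a cycle and $P$ an $(x,y)$-path in an oriented graph, with no common
vertex. If $\nd(x)+\nd(y)<|C|$, then there is a cycle on $V(C)\cup V(P)$ with at
most $\sigma^-(C)+\sigma^-(P)+2$ backward edges.
\end{lemma}

\begin{proof}
Write $u^+$ for the successor of $u$ on $C$. At most $\nd(x)$ choices of
$u\in V(C)$ are non-adjacent to $x$, and for at most $\nd(y)$ choices $u^+$ is
non-adjacent to $y$. Take any other $u$ and replace the edge between $u$ and
$u^+$ by $uPu^+$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Preparation for Theorem~\ref{thm:main}}

We prove one lemma for each of the three steps.

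\begin{lemma}[Exchange Lemma]\label{lem:exchange}
Let $h\ge0$ and $s>0$. Let $w$ be a vertex of an oriented graph $G$ with
$d(w)\ge2$ and $\nd(w)\le h$, and let $C$ be a Hamilton cycle of
$G\setminus\{w\}$ with $\sigma^-(C)>h+h/s$. Then $C$ has a possibly empty segment
$Q$ with $|Q|\le2s$ such that $G\setminus V(Q)$ has a Hamilton cycle $C'$ with
\[
\sigma^-(C')\le\sigma^-(C)-|Q|.
\]
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_d$ be the neighbors of $w$ in their order along $C$, with
indices modulo $d=d(w)$. Let $S_i$ be the segment of $C$ from $x_i$ to $x_{i+1}$,
and let $Q_i$ be its interior. The $Q_i$ are disjoint and consist of
non-neighbors of $w$, so $\sum_i|Q_i|\le h$. Replacing $S_i$ by the path
$x_iwx_{i+1}$ turns $C$ into a Hamilton cycle $C_i$ of $G\setminus V(Q_i)$. The
gain in forward edges is
\[
\Delta_i:=\sigma^+(C_i)-\sigma^+(C)=\sigma^+(x_iwx_{i+1})-\sigma^+(S_i)\le2.
\]
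The paths $x_{i-1}wx_i$ and $x_iwx_{i+1}$ traverse the edge between $w$ and $x_i$
in opposite directions, so this edge is forward in exactly one of them. Also, the
segments $S_i$ partition the edges of $C$. As $d\ge|C|-h$, we obtain
\begin{equation}\label{eq:sum}
\sum_{i=1}^d\Delta_i=d-\sigma^+(C)\ge\sigma^-(C)-h>\frac hs.
\end{equation}
At most $h/(2s)$ indices have $|Q_i|>2s$, and they contribute at most $h/s$ to
this sum. Hence some $i$ satisfies $|Q_i|\le2s$ and $\Delta_i\ge1$. For this $i$,
\[
\sigma^-(C_i)=\bigl(|C|+1-|Q_i|\bigr)-\bigl(\sigma^+(C)+\Delta_i\bigr)
\le\sigma^-(C)-|Q_i|.\qedhere
\]
\end{proof}

\begin{lemma}[Minimum Degree Lemma]\label{lem:mindeg}
Let $h\ge0$ and $s>1$ be such that $s(s-1)>h$ and $L:=h+s$ is an integer. If $G$
is an oriented graph on $m\ge2L$ vertices and $\nd(v)\le h$ for every vertex $v$,
then $G$ has a Hamilton cycle with at most $L$ backward edges.
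\end{lemma}

\begin{proof}
We use induction on $m$. Since $L\ge2$ and $L>h+1$, the case $m=2L$ follows from
Lemma~\ref{lem:half}. Let $m>2L$. Among all cycles on $m-1$ vertices of $G$,
choose $C$ with $b:=\sigma^-(C)$ minimum, and let $w$ be the vertex it misses.
By induction, such cycles exist and $b\le L$.

If $b\le L-2$, insert $w$ into $C$ by Lemma~\ref{lem:insert}; this is possible
because $2\nd(w)\le2h<|C|$. So assume that $b\ge L-1=h+s-1>h+h/s$. As
$d(w)\ge2L-h\ge2$, Lemma~\ref{lem:exchange} gives a segment $Q$ with $g\le2s$
vertices and a Hamilton cycle $C'$ of $G\setminus V(Q)$ with
$\sigma^-(C')\le b-g$.

If $g=0$, then $C'$ is the required cycle. The case $g=1$ contradicts the
minimality of $b$. If $g\ge2$, traverse $Q$ so that at least one of its $g-1$
edges is forward, whence $\sigma^-(Q)\le g-2$. Since
\[
|C'|=m-g>2L-2s=2h,
\]
Lemma~\ref{lem:insert} applies to $C'$ and $Q$. It gives a Hamilton cycle of $G$
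with at most $(b-g)+(g-2)+2=b\le L$ backward edges.
\end{proof}

\begin{lemma}[Reduction Lemma]\label{lem:reduction}
Let $h\ge0$ and let $L\ge h+1$ be an integer. Let $G$ be an oriented graph on
$n\ge2L+3$ vertices in which $\nd(x)+\nd(y)\le2h$ for all distinct non-adjacent
$x,y$, and suppose that $B:=\{v:\nd(v)>h\}$ is non-empty. Then $G$ has a path $P$
with distinct non-adjacent ends and $\sigma^-(P)\le2$ such that
$G':=G\setminus V(P)$ has at least $2L$ vertices, and either $B\subseteq V(P)$ or
$|G'|\le2L+1$.
\end{lemma}

\begin{proof}
Any two vertices of $B$ are adjacent. Choose $B'\subseteq B$ with
$|B'|=\min\{|B|,\,n-2L-2\}$. By Lemma~\ref{lem:redei}, there is a directed
$(x,y)$-path $P_0$ with vertex set $B'$. As $\nd(x)>0$, the vertex $x$ has a
non-neighbor $z$, and $z\notin B$.

If $y$ and $z$ are adjacent, put $P=P_0z$. Otherwise $\nd(y)+\nd(z)\le2h$, while
at least $2L+1>2h$ vertices lie outside $B'\cup\{z\}$. One of these, say $u$, is
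therefore adjacent to both $y$ and $z$, and we put $P=P_0uz$.

In both cases $P$ has ends $x$ and $z$, at most two backward edges, and
$|B'|+1$ or $|B'|+2$ vertices. Thus $|G'|\ge2L$. If $B'\ne B$, then
$|B'|=n-2L-2$ and so $|G'|\le2L+1$.
\end{proof}

\subsection{Completion of Theorem~\ref{thm:main}}\label{sec:completion}

Put $h:=n-1-\sigma_2(G)/2$. Then $0\le h\le n/2-1$, and
\begin{equation}\label{eq:ore}
\nd(x)+\nd(y)\le2h\qquad\text{for all distinct non-adjacent }x,y,
\end{equation}
both in $G$ and in each of its induced subgraphs. Let $L:=\lceil h+\sqrt n\,\rceil$
and $s:=L-h\ge\sqrt n$. Then $L\ge\max\{2,h+1\}$ and
$s(s-1)\ge n-\sqrt n>n/2-1\ge h$, so Lemma~\ref{lem:mindeg} is available.

We claim that $G$ has a Hamilton cycle $C$ with $\sigma^-(C)\le L+4$. If
$n\le2L+2$, this follows from Lemma~\ref{lem:half}. If $n\ge2L+3$ and every
vertex has at most $h$ non-neighbors, it follows from Lemma~\ref{lem:mindeg}.
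In the remaining case, take $P$ and $G'$ from Lemma~\ref{lem:reduction}. Then $G'$
has a Hamilton cycle $C'$ with $\sigma^-(C')\le L$: use Lemma~\ref{lem:half} if
$|G'|\le2L+1$, and Lemma~\ref{lem:mindeg} otherwise. The ends of $P$ are
non-adjacent and $|C'|\ge2L>2h$, so by \eqref{eq:ore} we may insert $P$ into $C'$
using Lemma~\ref{lem:insert}. The resulting Hamilton cycle has at most $L+2+2$
backward edges, as claimed.

Consequently,
\[
\sigma_{\max}(C)\ge n-L-4>n-h-\sqrt n-5=\frac{\sigma_2(G)}2-\sqrt n-4.
\]
The bound $\sigma_{\max}(C)\ge n/2$ holds for every Hamilton cycle, so
Theorem~\ref{thm:main} is proved.\qed

\section{Concluding remarks}\label{sec:remarks}

The term $\sqrt n$ arises only from Lemma~\ref{lem:mindeg}. Replacing that lemma
by the exact theorem of Freschi and Lo gives Conjecture~\ref{conj} up to an
additive constant.

\begin{proposition}
Every oriented graph $G$ on $n\ge3$ vertices with $\sigma_2(G)\ge n$ has a
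Hamilton cycle $C$ with $\sigma_{\max}(C)\ge\lfloor\sigma_2(G)/2\rfloor-4$.
\end{proposition}

\begin{proof}
For tournaments this follows from Lemma~\ref{lem:redei}. Otherwise
$h=n-1-\sigma_2(G)/2\ge1$, and we put $L:=\lceil h\rceil+1$. An oriented graph on
$m\ge2L$ vertices, each with at most $h$ non-neighbors, has minimum degree at
least $m-L\ge m/2$. By Theorem~\ref{thm:FL}, it has a Hamilton cycle with at most
$L$ backward edges. The claim in Section~\ref{sec:completion} used only this
property of $L$ and the inequality $L\ge\max\{2,h+1\}$. Hence $G$ has a Hamilton
cycle $C$ with $\sigma_{\max}(C)\ge n-L-4=\lfloor\sigma_2(G)/2\rfloor-4$.
\end{proof}

Our argument does not settle Conjecture~\ref{conj} exactly. It would be
interesting to know whether the vertices of degree less than $\sigma_2(G)/2$ can
be placed on the cycle with no loss at all.

\end{document}
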